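\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\begin{center}
{\Large\bf Infinitely many mutation classes of cotorsion pairs\\[2pt] in a degeneration of the annulus}
\end{center}
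\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the mutation of intermediate cotorsion pairs over a finite-dimensional algebra, or equivalently of support $\tau$-tilting modules. We construct an algebra of dimension $12$ with two simple modules which has infinitely many mutation classes, although it has a maximal green sequence of length two. It is the first member of a family for which we determine the whole mutation graph: a disjoint union of lines indexed by the integers. These algebras are degenerations of Jacobian algebras of annuli. The new components come from a spherical twist, which plays the part of the Dehn twist. Infinitely many components also occur for a symmetric algebra, and for any number $r\geq2$ of simple modules.
\end{abstract}

\section{Introduction}

Zhang, Zhou and Zhu \cite{ZZZ13} proved that a cotorsion pair in the cluster category of an unpunctured marked surface is determined by its core, a collection of compatible arcs, together with a finite amount of further data. They also described its mutations as rotations. Zhou and Zhu \cite{ZZ14} extended the classification to $2$-Calabi-Yau categories with a cluster tilting object. In that generality the problem becomes one of finding the cores, that is, the rigid objects. Mutation is the main tool for producing them, and one would like to know whether it produces all of them. For the categories coming from preprojective algebras this is the reachability conjecture of Geiss, Leclerc and Schr\"oer \cite{GLS11}. See \cite{QT26} for recent work on the complex of rigid objects.

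The same question can be asked for any finite-dimensional algebra $A$. By \cite{AIR14,IJY14}, the intermediate cotorsion pairs in $K^b(\proj A)$ correspond to the two-term silting complexes and to the support $\tau$-tilting modules. Their mutations define a regular graph $\G(A)$. When $A$ is the endomorphism algebra of a cluster tilting object, $\G(A)$ is the mutation graph of all cluster tilting objects.

The graph is connected for acyclic cluster categories \cite{BMRRT06}, for marked surfaces with boundary \cite{QZ17}, and for gentle algebras \cite{FGLZ23}. For a closed surface with one puncture it has two components, one containing $A$ and the other $A[1]$ \cite{Pl13,Y20}. Terland \cite{Ter} showed that there can be more than two components. To our knowledge, the disconnected examples found so far all have finitely many components and separate $A$ from $A[1]$. This leaves two basic questions.
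\begin{itemize}
\item Is the number of components of $\G(A)$ always finite?
\item Is $\G(A)$ connected when $A[1]$ can be reached from $A$, for instance when $A$ has a maximal green sequence \cite{K20}?
\end{itemize}

In this paper we show that both answers are negative, already with two simple modules. For $n\geq2$, let $\Lambda_n$ be given by the quiver with an arrow $a:2\to1$, loops $x_1,\dots,x_n$ at $1$ and loops $y_1,\dots,y_n$ at $2$. The relations, with paths composed from left to right, are
\[
x_ix_j=0,\qquad y_iy_j=0,\qquad y_iax_j=\delta_{ij}\,y_1ax_1\qquad(1\leq i,j\leq n).
\]
This algebra has dimension $4(n+1)$.

\begin{main}
The algebra $\Lambda_n$ has a maximal green sequence of length two. The graph $\G(\Lambda_n)$ has infinitely many connected components $L_j$, $j\in\Z$, each of which is a two-sided infinite path. Both $\Lambda_n$ and $\Lambda_n[1]$ lie in $L_0$, and every $L_j$ with $j\geq0$ contains a tilting module.
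\end{main}

The proof has two steps. We first find a copy of the rigid representations of the $n$-Kronecker quiver among the two-term complexes. We then move this copy by a spherical twist \cite{ST01} which preserves the two-term range. The idea of leaving a mutation class by means of a spherical twist is due to Dugas \cite{D21}, who used it for the graph of all silting objects.

We do not settle the reachability conjecture for cluster categories, because $\Lambda_n$ is not $2$-Calabi-Yau tilted (Remark \ref{limits}). The theorem does show that the conjecture is false for general algebras, even in the presence of a maximal green sequence. It therefore cannot follow from $\tau$-tilting theory alone.

The paper is arranged as follows. Section 2 collects the facts we use on cotorsion pairs, Kronecker representations and spherical twists. In Section 3 we compute extension spaces over $\Lambda_n$ and study the twist. Section 4 contains the classification (Theorem \ref{class}) and its consequences for other algebras (Theorem \ref{others}). In Section 5 we obtain $\Lambda_n$ from a triangulated annulus.

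Throughout, $k$ is an algebraically closed field of any characteristic and $D=\Hom_k(-,k)$. Modules are left modules, and morphisms are composed from left to right.

\section{Preliminaries}

\subsection{Cotorsion pairs and two-term complexes}

Let $A$ be a basic finite-dimensional algebra with $r$ simple modules, and put $\K=K^b(\proj A)$. Write $\K^{\leq i}$ for the objects isomorphic to complexes concentrated in degrees at most $i$.

\begin{defn}
A pair $(\X,\Y)$ of subcategories of $\K$, closed under direct summands, is a \emph{cotorsion pair} if $\Hom(\X,\Y[1])=0$ and $\K=\X*\Y[1]$. Its \emph{core} is $\X\cap\Y$. The pair is \emph{intermediate} if $\X[-1]\subset\X$ and $\K^{\leq-1}\subset\Y\subset\K^{\leq0}$.
\end{defn}

A morphism $d:Q^{-1}\to Q^0$ of projective modules defines a \emph{two-term complex} $X_d$. Its \emph{$g$-vector} is $[Q^0]-[Q^{-1}]\in K_0(\proj A)$. For a second morphism $d':Q'^{-1}\to Q'^0$ we have
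\begin{equation}\label{ext}
\Hom(X_d,X_{d'}[1])=\Hom_A(Q^{-1},Q'^0)/\{\varphi d'+d\psi\},
\end{equation}
where $\varphi:Q^{-1}\to Q'^{-1}$ and $\psi:Q^0\to Q'^0$ are arbitrary. A two-term complex $X$ is \emph{rigid} if $\Hom(X,X[1])=0$. It is \emph{silting} if, in addition, it has $r$ non-isomorphic indecomposable summands.

\begin{thm}[\cite{AIR14,IJY14}]\label{AIR}\hfill
\begin{enumerate}
\item Intermediate cotorsion pairs correspond bijectively to basic two-term silting complexes $T$, the core being $\add T$. The functor $H^0$ gives a bijection from these complexes to the basic support $\tau$-tilting modules.
\item Every rigid two-term complex is a summand of a silting one. If it is basic with $r-1$ indecomposable summands, then it is a summand of exactly two basic two-term silting complexes.
\item The $g$-vectors of the indecomposable summands of a basic two-term silting complex form a basis of $K_0(\proj A)$.
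\item A rigid two-term complex is determined up to isomorphism by its $g$-vector. It has a representative whose two terms have no common summand.
\end{enumerate}
\end{thm}

The vertices of the \emph{mutation graph} $\G(A)$ are the basic two-term silting complexes. Two of them are joined when they have exactly $r-1$ common indecomposable summands. By (2), the graph is $r$-regular. A \emph{maximal green sequence} is a path from $A$ to $A[1]$ along which the subcategories $\Y$ decrease.

The \emph{cone} of a silting complex is spanned by the $g$-vectors of its summands. By (3), every lattice point of such a cone is the $g$-vector of a rigid complex. By (4), different vertices of $\G(A)$ have cones with disjoint interiors.

\begin{lem}\label{dense}
If $X_d$ is rigid, then the orbit of $d$ under $\Aut Q^{-1}\times\Aut Q^0$ is dense in $\Hom_A(Q^{-1},Q^0)$.
\end{lem}

\begin{proof}
By \eqref{ext}, the differential of the orbit map is surjective.
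\end{proof}

\subsection{Kronecker representations}\label{Kr}

Fix $n\geq2$. A representation of the $n$-Kronecker quiver with dimension vector $(s,q)$ is a tuple $\beta=(\beta^1,\dots,\beta^n)$ of $q\times s$ matrices. We have
\[
\Ext^1(\beta,\beta)=(k^{q\times s})^n/\{(\varphi\beta^j+\beta^j\psi)_j\mid\varphi\in k^{q\times q},\ \psi\in k^{s\times s}\},
\]
and hence
\begin{equation}\label{Tits}
\dim\End\beta-\dim\Ext^1(\beta,\beta)=s^2+q^2-nsq .
\end{equation}
Let $\rho\geq1$ be defined by $\rho+\rho^{-1}=n$. Put $u_0=0$, $u_1=1$ and $u_{m+1}=nu_m-u_{m-1}$.

We recall the preinjective and preprojective representations \cite{R78}. For $m\geq0$ there are representations $\beta_m$ and $\gamma_m$, with dimension vectors $(u_{m+1},u_m)$ and $(u_m,u_{m+1})$ and with endomorphism ring $k$. The sums $\beta_m\oplus\beta_{m+1}$ and $\gamma_m\oplus\gamma_{m+1}$ have no self-extensions. For all of these representations except the simple one $\gamma_0$, the images of the $n$ matrices span $k^q$. The ratios $q/s$ of $\beta_0,\beta_1,\dots$ increase from $0$ to the limit $\rho^{-1}$. Those of $\gamma_1,\gamma_2,\dots$ decrease from $n$ to the limit $\rho$.

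\subsection{Spherical twists}

An object $E\in\K$ is \emph{$1$-spherical} if $\Hom(E,E[i])$ is $k$ for $i=0,1$ and zero otherwise, and if the composition
\begin{equation}\label{pairing}
\Hom(E,X[1])\times\Hom(X,E)\longrightarrow\Hom(E,E[1])
\end{equation}
is a perfect pairing for every $X\in\K$.

\begin{thm}[\cite{ST01}, see also \cite{HKP16}]\label{twist}
A $1$-spherical object $E$ determines a triangle autoequivalence $\Phi$ of $\K$ with $\Phi E\cong E$. For every $X$, evaluation and coevaluation fit into triangles
\[
\bigoplus_i\Hom(E,X[i])\otimes E[-i]\to X\to\Phi X\to,\qquad
\Phi^{-1}X\to X\to\bigoplus_iD\Hom(X,E[i])\otimes E[i]\to .
\]
\end{thm}

\section{Extension spaces and the twist}

From now on $\Lambda=\Lambda_n$, $h=n+1$, $P_i=\Lambda e_i$ and $z=y_1ax_1$. Then $\Hom(P_1,P_2)=0$, and the other morphism spaces have the following bases:
\begin{align*}
R_1&=\End P_1=\langle1,x_1,\dots,x_n\rangle,\qquad R_2=\End P_2=\langle1,y_1,\dots,y_n\rangle,\\
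M&=\Hom(P_2,P_1)=\langle a,\ ax_1,\dots,ax_n,\ y_1a,\dots,y_na,\ z\rangle .
\end{align*}
A matrix $d\in M^{q\times p}$ defines a complex $X_d=(P_2^q\to P_1^p)$. We say that a complex has \emph{type} $(p,q)$ if its $g$-vector is $p[P_1]-q[P_2]$. We always write $s=p-q$. For $p,q\geq0$ and $s\neq0$, the \emph{slope} is $q/s$.

The algebra $\Lambda$ has an anti-automorphism which fixes $a$ and exchanges $x_i$ with $y_i$. Combining it with $\Hom_\Lambda(-,\Lambda)[1]$ gives a duality $X\mapsto X^*$ of $\K$ preserving two-term complexes. It satisfies $P_1^*=P_2[1]$ and $P_2^*=P_1[1]$. It exchanges the types $(p,q)$ and $(q,p)$, and so sends the slope $\mu$ to $-1-\mu$.

\subsection{Complexes attached to Kronecker representations}

For a Kronecker representation $\beta$ with dimension vector $(s,q)$, let $X(\beta)$ be the complex of type $(q+s,q)$ with matrix
\[
d=\Big(\,aI_q\ \Big|\ \sum_jy_ja\,\beta^j\,\Big).
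\]
Clearly $X(\beta\oplus\beta')\cong X(\beta)\oplus X(\beta')$.

\begin{lem}\label{formula}\hfill
\begin{enumerate}
\item $\Hom(X(\beta),X(\beta)[1])\cong\Ext^1(\beta,\beta)\oplus\big(k^q/\sum_j\beta^jk^s\big)^{p}$.
\item If $\End\beta=k$, then $X(\beta)$ is indecomposable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use \eqref{ext}. Split $\psi\in R_1^{p\times p}$ into its first $q$ rows $\psi'$ and its last $s$ rows $\psi_0+\sum_ix_i\psi_i$. Write $\varphi=\varphi_0+\sum_jy_j\varphi_j$. The matrices $\psi_i$ and $\varphi_j$ have scalar entries. Then
\[
d\psi=a\psi'+\sum_jy_ja\,\beta^j\psi_0+z\sum_i\beta^i\psi_i,\qquad
\varphi d=\Big(a\varphi_0+\sum_jy_ja\,\varphi_j\ \Big|\ \sum_jy_ja\,\varphi_0\beta^j\Big).
\]
The terms $a\psi'$ remove all coefficients of $a$ and of the $ax_i$. The terms in $\varphi_1,\dots,\varphi_n$ remove the coefficients of the $y_ja$ in the first $q$ columns. The coefficients of the $y_ja$ in the last $s$ columns remain, modulo the terms in $\varphi_0$ and $\psi_0$. This quotient is $\Ext^1(\beta,\beta)$. Finally, the coefficients of $z$ remain modulo $\sum_i\beta^i\psi_i$, which gives the second summand.

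(2) Suppose that $\varphi d=d\psi$. Comparing coefficients of $a$ shows that the scalar part of $\psi$ has the block form $\left(\begin{smallmatrix}\varphi_0&0\\ *&\psi''\end{smallmatrix}\right)$. Comparing coefficients of $y_ja$ in the last $s$ columns gives $\varphi_0\beta^j=\beta^j\psi''$. So $\varphi_0$ and $\psi''$ are the same scalar. Thus every endomorphism of $X(\beta)$ is the sum of a scalar and a nilpotent element.
\end{proof}

\begin{lem}\label{gap}
No rigid two-term complex has type $(p,q)$ with $p>q>0$ and slope in $[\rho^{-1},\rho]$.
\end{lem}

\begin{proof}
Suppose that there is one. By Theorem \ref{AIR}(4) it is $X_d$ for some $d\in M^{q\times p}$. By Lemma \ref{dense} we may assume that the matrix of coefficients of $a$ in $d$ has rank $q$, and then that it is $(I_q\mid0)$.

Pass to the quotient $\bar\Lambda=\Lambda/(x_1,\dots,x_n)$. By \eqref{ext}, the complex stays rigid. Its first $q$ columns are now $\varphi a$ with $\varphi\in GL_q(R_2)$. After multiplication by $\varphi^{-1}$, the matrix therefore takes the form $(aI_q\mid\sum_jy_ja\,\beta^j)$.

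Over $\bar\Lambda$, the computation in Lemma \ref{formula}(1) has no term in $z$. It gives $\Ext^1(\beta,\beta)=0$. Hence $s^2+q^2-nsq>0$ by \eqref{Tits}, which contradicts $\rho^{-1}\leq q/s\leq\rho$.
\end{proof}

\subsection{The twist}

Let $E=X_a=(P_2\stackrel{a}{\to}P_1)$. The map $a$ is injective, so in the derived category $E$ is a module. It has simple top and dimension vector $(h,h)$.

\begin{lem}\label{spherical}
The complex $E$ is $1$-spherical.
\end{lem}

\begin{proof}
The maps $R_1\to aR_1$ and $R_2\to R_2a$ are bijective, and $aR_1\cap R_2a=ka$. Hence
\[
\End E=k,\qquad\Hom(E,E[1])=M/(aR_1+R_2a)=kz .
\]
Also $\Hom(E,E[-1])=0$, because $\Hom(P_1,P_2)=0$. The only non-zero morphism spaces between $E$ and the shifts of $P_1$ and $P_2$ are
\begin{align*}
\Hom(E,P_1[1])&=M/aR_1,&\Hom(P_1,E)&=R_1,\\
\Hom(E,P_2[1])&=R_2,&\Hom(P_2,E)&=M/R_2a .
\end{align*}
On these spaces, the pairing \eqref{pairing} is the coefficient of $z$ in the product. In the first line, the basis $z,y_1a,\dots,y_na$ is dual to $1,x_1,\dots,x_n$. In the second, $1,y_1,\dots,y_n$ is dual to $z,ax_1,\dots,ax_n$.

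So the natural map $\Hom(X,E)\to D\Hom(E,X[1])$ is bijective for all shifts of projective modules. By the five lemma it is bijective for all $X\in\K$.
\end{proof}

Let $\Phi$ be the twist along $E$. The main result of this section says that $\Phi$ translates slopes by $h$ and preserves rigidity in both directions.

\begin{thm}\label{period}
Let $p>q\geq0$.
\begin{enumerate}
\item If $X$ is a rigid two-term complex of type $(p,q)$, then there is a triangle $X\to\Phi X\to E^{hs}\to X[1]$. The object $\Phi X$ is a rigid two-term complex of type $(p+hs,q+hs)$.
\item If there is a rigid two-term complex of type $(p+hs,q+hs)$, then there is one of type $(p,q)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $d\in M^{q\times p}$, the spaces $\Hom(X_d,E)$ and $\Hom(X_d,E[1])$ are the kernel and the cokernel of the linear map
\[
\ell_d:R_1^{\,p}\longrightarrow(M/R_2a)^q,\qquad v\longmapsto dv .
\]
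All other spaces $\Hom(X_d,E[i])$ vanish. Call $d$ \emph{good} if $\ell_d$ is surjective. This is an open condition. It holds for $d=((a+z)I_q\mid0)$, because $(a+z)R_1+R_2a=M$.

Let $d$ be good. Then $\Hom(X_d,E)$ has dimension $hs$. By Lemma \ref{spherical}, the space $\Hom(E,X_d[i])$ has dimension $hs$ for $i=1$ and vanishes otherwise. So Theorem \ref{twist} gives a triangle $X_d\to\Phi X_d\to E^{hs}\to X_d[1]$. It follows that $\Phi X_d\cong X_{d^+}$ for a matrix of the form
\[
d^+=\begin{pmatrix}d&0\\ *&aI_{hs}\end{pmatrix}.
\]

(1) By Theorem \ref{AIR}(4) and Lemma \ref{dense}, we have $X\cong X_d$ with $d$ good. So $\Phi X$ is two-term of the stated type. It is rigid because $\Phi$ is an equivalence.

(2) Put $p'=p+hs$ and $q'=q+hs$. Let $V$ be the set of good matrices $e\in M^{q'\times p'}$ for which $\ell_e$ is injective on $(\rad R_1)^{p'}$. This set is open.

We check that $V$ contains $d^+$ for any good $d\in M^{q\times p}$. Since $\Phi E\cong E$, we have
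\[
\Hom(X_{d^+},E[1])\cong\Hom(X_d,E[1])=0 .
\]
So $d^+$ is good and $\ker\ell_{d^+}$ has dimension $hs$. This kernel contains the last $hs$ standard basis vectors of $R_1^{p'}$, and is therefore spanned by them. Hence it meets $(\rad R_1)^{p'}$ trivially, and $d^+\in V$.

By Lemma \ref{dense}, the given rigid complex of type $(p',q')$ is $X_e$ with $e\in V$. Theorem \ref{twist} gives a triangle $\Phi^{-1}X_e\to X_e\to E^{hs}\to$. The degree zero component $P_1^{p'}\to P_1^{hs}$ of the second morphism is given by a basis of $\ker\ell_e$. This basis is linearly independent modulo the radical, so the component is a split epimorphism. Thus the term in degree $1$ of
\[
\Phi^{-1}X_e=\big(P_2^{q'}\to P_1^{p'}\oplus P_2^{hs}\to P_1^{hs}\big)
\]
cancels. What remains is a two-term complex of type $(p,q)$, and it is rigid.
\end{proof}

\begin{exm}
Let $n=2$. By Lemma \ref{formula}, the complexes with matrices
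\[
\begin{pmatrix}a&y_1a&y_2a\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}a&0&y_1a\\0&a&y_2a\end{pmatrix}
\]
are rigid, of types $(3,1)$ and $(3,2)$. The first is obtained from $\Lambda$ by one mutation. By Lemma \ref{gap}, no rigid complex has the intermediate type $(2,1)$, and by duality none has type $(1,2)$. A sequence of mutations cannot cross either of these two rays. So the second complex is not reachable from $\Lambda$. This first failure of connectedness does not use the twist.
\end{exm}

\section{Classification of the intermediate cotorsion pairs}

Put $B_m=X(\beta_m)$ for $m\geq0$ and $C_m=X(\gamma_m)$ for $m\geq1$. Note that $B_0=P_1$. By Section \ref{Kr} and Lemma \ref{formula}, these complexes are indecomposable, and
\[
B_m\oplus B_{m+1}\quad(m\geq0),\qquad C_m\oplus C_{m+1}\quad(m\geq1)
\]
are silting. The slopes of the $B_m$ increase from $0$ to $\rho^{-1}$. Those of the $C_m$ decrease from $n$ to $\rho$.

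\begin{lem}\label{join}
We have $\Phi P_2\cong C_1$. In particular, $C_1\oplus\Phi B_0\cong\Phi\Lambda$.
\end{lem}

\begin{proof}
By the proof of Lemma \ref{spherical}, there is a triangle $P_2\to\Phi P_2\to E^h\to P_2[1]$. So $\Phi P_2$ is a rigid two-term complex of type $(n+1,n)$. This is also the type of $C_1$, and Theorem \ref{AIR}(4) applies.
\end{proof}

We now define two-sided infinite sequences of indecomposable objects:
\begin{align*}
L_0:&\quad\dots,\ B_2^*,\ B_1^*,\ P_2[1],\ P_1[1],\ P_2,\ P_1,\ B_1,\ B_2,\ \dots\\
L_j:&\quad\dots,\ \Phi^{j-1}C_2,\ \Phi^{j-1}C_1,\ \Phi^jB_0,\ \Phi^jB_1,\ \Phi^jB_2,\ \dots\qquad(j\geq1).
\end{align*}
For $j\geq1$, let $L_{-j}$ be obtained from $L_j$ by applying the duality. We use the same symbols for the sequences formed by the direct sums of two consecutive terms.

\begin{thm}\label{class}
Each $L_j$ is a connected component of $\G(\Lambda)$. These components are pairwise different, and there are no others.
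\end{thm}

\begin{proof}
\emph{Step 1: consecutive terms form a two-term silting complex.} For $L_0$, this follows from the remarks above and their duals, together with $B_0^*=P_2[1]$. The complex $P_1[1]\oplus P_2$ is rigid because $\Hom(P_1,P_2)=0$.

Let $j\geq1$. By repeated use of Theorem \ref{period}(1), all terms of $L_j$ are two-term complexes. They are indecomposable because $\Phi$ is an equivalence. The sum of two consecutive terms is the image under a power of $\Phi$ of one of $C_m\oplus C_{m+1}$, $\Lambda$ and $B_m\oplus B_{m+1}$. Here we use Lemma \ref{join}. So this sum is silting. The case $j\leq-1$ follows by duality.

\emph{Step 2: the cones.} By Theorem \ref{period}(1), the functor $\Phi$ adds $h$ to the slope. Hence, for $j\geq1$, the slopes of the terms of $L_j$ are strictly increasing. The cones of $L_j$ cover exactly the sector where $p>q$ and the slope lies in
\[
\big(\rho+(j-1)h,\ \rho^{-1}+jh\big).
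\]
The cones of $L_{-j}$ cover the image of this sector under $(p,q)\mapsto(q,p)$. The cones of $L_0$ cover the complement of the quadrant $p,q>0$. They also cover the sector where $p>q$ and the slope lies in $[0,\rho^{-1})$, and its mirror image.

It follows that the $L_j$ are pairwise disjoint two-sided infinite paths in $\G(\Lambda)$. As $\G(\Lambda)$ is $2$-regular, each of them is a connected component.

\emph{Step 3: completeness.} The points not covered in Step 2 form the ray $p=q>0$, the \emph{gaps}
\[
p>q>0,\qquad q/s\in[\rho^{-1},\rho]+jh\qquad(j\geq0),
\]
and the mirror images of the gaps. By Lemma \ref{gap}, Theorem \ref{period}(2) and induction on $j$, no lattice point of a gap is the type of a rigid complex. By duality the same holds for the mirror images.

Let $T$ be a vertex of $\G(\Lambda)$. The interior of its cone contains a lattice point with $p\neq q$. This point is the type of a rigid complex, so it lies in one of the cones of Step 2. The two cones then have a common interior point. Hence $T$ belongs to some $L_j$.
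\end{proof}

\begin{proof}[Proof of the Main Theorem]
The components are given by Theorem \ref{class}. The path
\[
P_1\oplus P_2,\qquad P_1[1]\oplus P_2,\qquad P_1[1]\oplus P_2[1]
\]
lies in $L_0$. Each step replaces a summand by its shift, so the path is a maximal green sequence.

For $j\geq0$, the component $L_j$ contains $\Phi^j\Lambda$. By the triangles in Theorem \ref{period}(1) and Lemma \ref{join}, this complex is an iterated extension of $\Lambda$ and copies of the module $E$. So its cohomology is concentrated in degree zero, and it is the projective resolution of a tilting module.
\end{proof}

Since $\rho+\rho^{-1}=n$, the set $[\rho^{-1},\rho]+h\Z$ is stable under $\mu\mapsto-1-\mu$. The proof therefore also describes all rigid complexes.

\begin{cor}
There is a rigid two-term complex of type $(p,q)$ unless $p,q>0$ and either $p=q$ or $q/(p-q)\in[\rho^{-1},\rho]+h\Z$. In these two cases there is none. For $n=2$ we have $\rho=1$, so the silting cones are dense in $K_0(\proj\Lambda_2)\otimes\mathbb R$, although they form infinitely many mutation classes.
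\end{cor}

The phenomenon passes to larger algebras through the following observation.

\begin{lem}\label{quotient}
Let $A\to\Lambda$ be a surjective homomorphism of basic algebras. Then $T\mapsto\Lambda\otimes_AT$, with repeated summands deleted, sends each component of $\G(A)$ into a component of $\G(\Lambda)$.
\end{lem}

\begin{proof}
Let $A$ have $r$ simple modules. By \eqref{ext}, the functor $\Lambda\otimes_A-$ preserves rigid two-term complexes. The induced map $K_0(\proj A)\to K_0(\proj\Lambda)$ is surjective, and its kernel has rank $r-2$. By Theorem \ref{AIR}(3), the image of a silting complex therefore has two non-isomorphic indecomposable summands, and is silting.

Two adjacent vertices of $\G(A)$ share $r-1$ summands with linearly independent $g$-vectors. At least one of these summands has non-zero image. So the images of the two vertices share a summand, and they are equal or adjacent.
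\end{proof}

\begin{thm}\label{others}\hfill
\begin{enumerate}
\item For every $r\geq2$ there is a connected algebra $A$ with $r$ simple modules and a maximal green sequence such that $\G(A)$ has infinitely many components.
\item The trivial extension $A=\Lambda_2\ltimes D\Lambda_2$ is a symmetric algebra of dimension $24$, and $\G(A)$ has infinitely many components.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases $A$ will surject onto $\Lambda$. By Lemma \ref{quotient} and Theorem \ref{AIR}(2), it suffices to lift each $X=\Phi^j\Lambda$, $j\geq1$, to a rigid two-term complex over $A$. Any silting completion of the lift then maps to $L_j$.

(1) Add a path $r\to\dots\to3\to2$ to the quiver of $\Lambda$, with no new relations. For $e=e_1+e_2$ we have $eAe=\Lambda=A/A(1-e)A$. The functor $Ae\otimes_\Lambda-$ is fully faithful on projective modules, so it gives the required lift. The only cycles in the quiver of $A$ are products of loops. Hence shifting the projective modules $Ae_1,\dots,Ae_r$ one at a time, in this order, is a maximal green sequence.

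(2) Take the lift $A\otimes_\Lambda X$. We have
\[
\Hom(A\otimes X,A\otimes X[1])\cong\Hom(X,X[1])\oplus\Hom(X,D\Lambda\otimes X[1]).
\]
The first summand is zero. By Serre duality, the second is $D\Hom(X,X[-1])$. This vanishes because $X$ has the form $P_2^q\to P_1^p$ and $\Hom(P_1,P_2)=0$.
\end{proof}

\section{A geometric model: degenerating the annulus}

Take an annulus with $h=n+1$ marked points on each boundary component. Triangulate it by a zigzag of $2h$ arcs joining the two components. The Jacobian algebra of this triangulation is the path algebra $H$ of the quiver with vertices $b_i,w_i$ and arrows
\[
w_i\to b_i,\qquad w_i\to b_{i+1}\qquad(i\in\Z/h).
\]
The graph $\G(H)$ is the flip graph of the annulus \cite{BZ11}, and it is connected. In particular, the Dehn twist about the core curve takes each triangulation to one obtained from it by flips.

\begin{prop}\label{annulus}
The algebra $H$ has a filtration with $\gr H\cong\Lambda_n$. Thus $\Lambda_n$ is a flat degeneration of $H$.
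\end{prop}

\begin{proof}
Let $S_1$ and $S_2$ be spanned by the idempotents at the $b_i$ and at the $w_i$ respectively. Let $e_1$ and $e_2$ be their units, and let $a$ be the sum of all arrows. Put
\[
F_0=\langle e_1,e_2,a\rangle,\qquad F_1=S_1+S_2+aS_1+S_2a,\qquad F_2=H .
\]
Then $F_iF_j\subset F_{i+j}$.

The underlying graph of the quiver is connected, so $aS_1\cap S_2a=ka$. Hence $aS_1+S_2a$ is a hyperplane in the span of the arrows. It is the kernel of the linear form $\zeta$ which takes the value $1$ on each $w_i\to b_i$ and $-1$ on each $w_i\to b_{i+1}$. For $x=(\xi_i)\in S_1$ and $y=(\eta_i)\in S_2$ we have
\[
\zeta(yax)=\sum_i\eta_i(\xi_i-\xi_{i+1}).
\]
This is a perfect pairing between $S_2/ke_2$ and $S_1/ke_1$. Choose dual bases $y_1,\dots,y_n$ and $x_1,\dots,x_n$.

Together with $e_1$, $e_2$ and $a$, these elements generate $\gr H$. They satisfy the relations of $\Lambda_n$, because $S_1$ and $S_2$ are subalgebras contained in $F_1$. Both algebras have dimension $4h$, so they are isomorphic. The Rees algebra gives the flat family.
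\end{proof}

Over $H$, the cokernel of $a:He_2\to He_1$ is a band module on the core curve, and it degenerates to $E$. So $\Phi$ is the counterpart of the Dehn twist. Theorem \ref{class} shows that this symmetry survives the degeneration, while the flips which realize it do not. They are replaced by two infinite sequences of mutations, which approach a gap from opposite sides.

\begin{rem}\label{limits}
The algebra $\Lambda_n$ is not the endomorphism algebra of a cluster tilting object in a Hom-finite $2$-Calabi-Yau category. Over such an algebra, let $N$ be an indecomposable non-projective module. The sum of the $g$-vectors of the minimal presentations of $N$ and $\tau N$ is obtained from the dimension vector of $N$ by a fixed skew-symmetric integer matrix \cite{P08}. Lemma \ref{spherical} gives $\tau E\cong E$. As $E$ has $g$-vector $[P_1]-[P_2]$ and dimension vector $(h,h)$, this would force $h$ to divide $2$.

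So the reachability conjecture for cluster categories is not decided by our examples. We also do not know whether $\G(A)$ is connected for every algebra whose quiver has no oriented cycles.
\end{rem}

\begin{thebibliography}{BMRRT06}

\bibitem[AIR14]{AIR14} T. Adachi, O. Iyama, I. Reiten, $\tau$-tilting theory, Compos. Math. 150 (2014).

\bibitem[BMRRT06]{BMRRT06} A. Buan, R. Marsh, M. Reineke, I. Reiten, G. Todorov, Tilting theory and cluster combinatorics, Adv. Math. 204 (2006).

\bibitem[BZ11]{BZ11} T. Br\"ustle, J. Zhang, On the cluster category of a marked surface without punctures, Algebra Number Theory 5 (2011).

\bibitem[D21]{D21} A. Dugas, Some algebras that are not silting connected, J. Algebra (2021).

\bibitem[FGLZ23]{FGLZ23} C. Fu, S. Geng, P. Liu, Y. Zhou, On support $\tau$-tilting graphs of gentle algebras, J. Algebra 628 (2023).

\bibitem[GLS11]{GLS11} C. Geiss, B. Leclerc, J. Schr\"oer, Kac-Moody groups and cluster algebras, Adv. Math. 228 (2011).

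\bibitem[HKP16]{HKP16} A. Hochenegger, M. Kalck, D. Ploog, Spherical subcategories in algebraic geometry, Math. Nachr. 289 (2016).

\bibitem[IJY14]{IJY14} O. Iyama, P. J{\o}rgensen, D. Yang, Intermediate co-$t$-structures, two-term silting objects, $\tau$-tilting modules, and torsion classes, Algebra Number Theory 8 (2014).

\bibitem[K20]{K20} B. Keller, A survey on maximal green sequences, with an appendix by L. Demonet, Contemp. Math. 758 (2020).

\bibitem[P08]{P08} Y. Palu, Cluster characters for 2-Calabi-Yau triangulated categories, Ann. Inst. Fourier 58 (2008).

\bibitem[Pl13]{Pl13} P.-G. Plamondon, Generic bases for cluster algebras from the cluster category, Int. Math. Res. Not. (2013).

\bibitem[QT26]{QT26} Y. Qiu, L. Tang, X-evolution flows/foliations for cluster algebras: partial Bongartz (co-)completions and acyclicity, arXiv:2611.09155.

\bibitem[QZ17]{QZ17} Y. Qiu, Y. Zhou, Cluster categories for marked surfaces: punctured case, Compos. Math. 153 (2017).

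\bibitem[R78]{R78} C. M. Ringel, Finite dimensional hereditary algebras of wild representation type, Math. Z. 161 (1978).

\bibitem[ST01]{ST01} P. Seidel, R. Thomas, Braid group actions on derived categories of coherent sheaves, Duke Math. J. 108 (2001).

\bibitem[Ter]{Ter} H. U. Terland, Identifying components of mutation quivers, preprint.

\bibitem[Y20]{Y20} T. Yurikusa, Density of $g$-vector cones from triangulated surfaces, Int. Math. Res. Not. (2020).

\bibitem[ZZ14]{ZZ14} Y. Zhou, B. Zhu, $T$-structures and torsion pairs in a 2-Calabi-Yau triangulated category, J. Lond. Math. Soc. 89 (2014).

\bibitem[ZZZ13]{ZZZ13} J. Zhang, Y. Zhou, B. Zhu, Cotorsion pairs in the cluster category of a marked surface, J. Algebra 391 (2013), arXiv:1205.1504.

\end{thebibliography}

\end{document}
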